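\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{standing}{Standing Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\reach}{\rightsquigarrow}

\title{The optimal linear rate of distributed Nash equilibrium seeking on arbitrary time-varying networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor of two in the exponent, how fast a strongly monotone game can be solved under partial-decision information over any given sequence of directed graphs. The network enters through a single integer $r_k$, which counts the rounds of communication available up to time $k$. Let $\kappa$ be the condition number of the game and $q=\sqrt{(\kappa-1)/(\kappa+1)}$. We give a fixed-step algorithm, which uses no weights and no knowledge of the graphs, whose relative error is at most $2q^{r_k/2}$. On the same network, no first-order algorithm has a dimension-free guarantee better than $q^{r_k+1}$, even with randomization and unbounded messages. For doubly stochastic networks with $N$ agents and second singular value at most $\bar\sigma$, we compute the worst case of $r_k$ exactly: it is $\lfloor k/T\rfloor$, for an explicit $T\le\min\{N-1,\,1+\ln N/(1-\bar\sigma)\}$. The optimal number of steps for accuracy $\varepsilon$ is then of order $\kappa T\ln(1/\varepsilon)$, whereas the guarantee of Bianchi and Grammatico for this setting is at best of order $N\kappa^2\ln(1/\varepsilon)$.
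\end{abstract}

\section{Introduction}
In a game with partial-decision information, the cost of an agent may depend on all the actions, yet the agent hears only from its neighbors on a network. The time needed to reach a Nash equilibrium (NE) thus depends on the condition number $\kappa$ of the game, on the number $N$ of agents and on how the links change. This paper identifies the best possible dependence.

\emph{Literature review:} Jointly connected graphs were treated early on with vanishing step sizes \cite{KNS}, and linear rates were obtained on fixed undirected graphs \cite{TSN}. Bianchi and Grammatico \cite[Th.~1]{BG} proved a linear rate for projected gradient play on time-varying graphs that are strongly connected and doubly stochastic at every step. Their bound requires at least of order $N\kappa^2\ln(1/\varepsilon)$ steps for accuracy $\varepsilon$, and they asked for an extension to jointly connected directed graphs. Row stochastic weights were later studied on fixed \cite{BG2} and time-varying \cite{NNN} digraphs. The latter work assumes strong connectivity at every step and remarks that windows of bounded length can be allowed. Jointly connected balanced graphs are considered in \cite{LH}, for aggregative games in continuous time. The best dependence on $\kappa$ that we know of is still quadratic. This includes the accelerated method of Tatarenko and Nedi\'c \cite{TN1,TN2} for fixed undirected graphs. With full information, in contrast, the dependence is linear \cite{KLL}.

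Lower bounds are known for saddle-point problems \cite{ZHZ}, and for networked problems in which the agents share one variable and their functions or operators are summed \cite{Scaman,KGRG,Kovalev,HY}. In the time-varying case, these are proved on specially constructed graph sequences. Luo, Rodomanov and Stich \cite{LRS} settle the order of the communication complexity of convex--concave games between two directly linked players, for gradient-span methods, and leave randomized methods open. Randomized lower bounds exist for centralized linear systems \cite{DEM,Shamir} and for parallel convex optimization \cite{Woodworth}.

\emph{Contribution:} We attach to each graph sequence an integer sequence $(r_k)_{k\in\N}$ and show that it governs the optimal rate.
\begin{itemize}
\item We give a fixed-step algorithm with relative error at most $2e^{-r_k/(2\kappa)}$ on every sequence of digraphs. In particular, it converges linearly on uniformly jointly connected digraphs, with a complexity linear in $\kappa$. It combines operator extrapolation \cite{MT,KLL} with the round counters of network synchronizers \cite{Awerbuch} (\S\ref{sec:alg}).
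\item We prove that, on \emph{every} graph sequence, no first-order algorithm can improve its exponent by more than a factor of two. The algorithm may be randomized, know all the graphs in advance and send arbitrary messages (\S\ref{sec:lower}).
\item Under the assumptions of \cite[Th.~1]{BG}, we find the exact worst case of $r_k$, and we attain the corresponding rate using only weighted averaging. For a fixed spectral gap, $N\kappa^2$ is replaced by $\kappa\ln N$, which is optimal (\S\ref{sec:ds}).
\end{itemize}

\emph{Basic notation:} We let $\N=\{0,1,\dots\}$. The symbol $\|\cdot\|$ stands for the Euclidean norm and the induced matrix norm, $\col(\cdot)$ stacks vectors, and $\proj_S$ projects onto a closed convex set $S$. We write $\one$ for the vector of ones and $\one_S$ for the indicator vector of an index set $S$. The second largest singular value of $W\in\R^{N\times N}$ is $\sigma_{N-1}(W)$.

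\section{Mathematical setup}\label{sec:setup}
Let $\mc I=\{1,\dots,N\}$, with $N\ge2$. Agent $i\in\mc I$ controls $x_i\in\Omega_i\subseteq\R^{n_i}$ and incurs the cost $J_i(x_i,x_{-i})$, where $x_{-i}$ collects the other actions. We write $x=\col((x_i)_{i\in\mc I})$, $\Omega=\prod_i\Omega_i$ and $n=\sum_in_i$.

\begin{definition}
A point $x^*\in\Omega$ is a Nash equilibrium if $x_i^*$ minimizes $J_i(\cdot,x_{-i}^*)$ over $\Omega_i$ for every $i\in\mc I$.
\end{definition}

\begin{standing}\label{sa:1}
The sets $\Omega_i$ are nonempty, closed and convex. Every cost $J_i$ is convex and continuously differentiable in $x_i$.
\end{standing}

\begin{standing}\label{sa:2}
There are $\ell_0>\mu>0$ such that the pseudo-gradient $F(x):=\col((\nabla_{x_i}J_i(x))_{i\in\mc I})$ satisfies, for all $x,y\in\Omega$,
\[
(F(x)-F(y))^\top(x-y)\ge\mu\|x-y\|^2,\qquad \|F(x)-F(y)\|\le\ell_0\|x-y\|.
\]
\end{standing}

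In \cite{BG}, these inequalities are required on all of $\R^n$. Under the standing assumptions there is exactly one NE $x^*$, characterized by $F(x^*)^\top(x-x^*)\ge0$ for all $x\in\Omega$ \cite[Prop.~1.4.2, Th.~2.3.3]{FP}. Consequently,
\begin{equation}\label{eq:rsm}
F(x)^\top(x-x^*)\ge\mu\|x-x^*\|^2\qquad\text{for all }x\in\Omega.
\end{equation}
Our rates are expressed through the constants
\[
\kappa:=\frac{\ell_0}{\mu},\qquad L:=\sqrt{\ell_0^2-\mu^2},\qquad q:=\sqrt{\frac{\kappa-1}{\kappa+1}},\qquad \rho:=\frac{2L}{\mu+\sqrt{\mu^2+4L^2}} .
\]
They satisfy $q^{-1}-q=2\mu/L$ and $\rho^{-1}-\rho=\mu/L$. Hence $\rho^{-2}-\rho^2=(\rho^{-1}+\rho)\mu/L\ge q^{-1}-q$. Together with $\ln(1/q)=\operatorname{artanh}(1/\kappa)=\frac12\ln(1+\frac2{\kappa-1})$, this gives
\begin{equation}\label{eq:rhoq}
\rho^2\le q,\qquad \frac1\kappa\le\ln\frac1q\le\frac1{\kappa-1}.
\end{equation}

Agent $i$ knows $\Omega_i$ and can evaluate $\nabla_{x_i}J_i$. Communication takes place on directed graphs $\mc G_k=(\mc I,\mc E_k)$, $k\in\N$: if $(i,j)\in\mc E_k$, what agent $j$ sends at time $k$ is available to agent $i$ at time $k+1$. We make no standing assumption on these graphs.

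For $h\le k$, write $(j,h)\reach(i,k)$ if there are agents $j=i_h,i_{h+1},\dots,i_k=i$ such that, for $h\le s<k$, either $i_{s+1}=i_s$ or $(i_{s+1},i_s)\in\mc E_s$. In words, data held by $j$ at time $h$ can be brought to $i$ by time $k$. This relation is reflexive and transitive.

\begin{definition}[Rounds]\label{def:rounds}
An \emph{itinerary} with $r$ hops is a sequence $(a_0,\dots,a_r)\in\mc I^{r+1}$. It is \emph{completed by time $k$} if there are times $0=k_0\le\dots\le k_r\le k$ with $(a_{t-1},k_{t-1})\reach(a_t,k_t)$ for $t=1,\dots,r$. The \emph{number of rounds} $r_k$ is the largest $r$ such that all itineraries with $r$ hops are completed by time $k$.
\end{definition}

A hop between distinct agents takes at least one step, so $0\le r_k\le k$. Also, for any integer $P\ge1$,
\begin{equation}\label{eq:period}
(j,sP)\reach(i,(s+1)P)\ \text{ for all } i,j\in\mc I,\ s\in\N\quad\Longrightarrow\quad r_k\ge\lfloor k/P\rfloor .
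\end{equation}

\begin{lemma}\label{lem:rounds}
(i) On a fixed connected undirected graph of diameter $D$, $r_k=\lfloor k/D\rfloor$.
(ii) If the union of $\mc G_{sB},\dots,\mc G_{(s+1)B-1}$ is strongly connected for all $s\in\N$, then $r_k\ge\lfloor k/((N-1)B)\rfloor$.
(iii) $r_k\to\infty$ if and only if $\bigcup_{k\ge h}\mc G_k$ is strongly connected for all $h\in\N$.
\end{lemma}

\begin{proof}
For (i), use \eqref{eq:period} with $P=D$. The itinerary that alternates between two agents at distance $D$ gives the reverse inequality. For (ii), each window enlarges the set of agents reached from a given one, unless that set is $\mc I$, so \eqref{eq:period} applies with $P=(N-1)B$. For (iii), if all the unions are strongly connected, every hop takes finite time, and there are finitely many itineraries of each length. If instead $\bigcup_{k\ge h}\mc G_k$ has no path from $j$ to $i$, the itinerary $(j,i,j,i,\dots)$ with $2h+1$ hops is never completed.
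\end{proof}

\section{Distributed Nash equilibrium seeking}\label{sec:alg}
Let $G(x):=F(x)-\mu x$, with blocks $G_i(x)=\nabla_{x_i}J_i(x)-\mu x_i$, and let $\alpha:=1/(2L\rho)$. From an initial guess $z^0\in\Omega$, with $z^{-1}:=z^0$, define
\begin{equation}\label{eq:central}
z^{t+1}=\proj_\Omega\left(\frac{z^t-\alpha G(z^t)-\alpha\rho^2\big(G(z^t)-G(z^{t-1})\big)}{1+\alpha\mu}\right).
\end{equation}
This is the forward-reflected, or operator extrapolation, scheme of \cite{MT,KLL}, with the term $\mu x$ treated implicitly. Since $\Omega$ is a product, agent $i$ can compute $z_i^{t+1}$ as soon as it knows $z^t$ and $G_i(z^{t-1})$.

In Algorithm~\ref{alg:1}, each agent runs \eqref{eq:central} at the pace that the network allows. For every $j\in\mc I$, agent $i$ stores a \emph{record} $(c_{i,j},\x_{i,j},\x_{i,j}^-)$. It contains the index of the latest iterate of agent $j$ known to $i$, that iterate, and the preceding one. A superscript $k$ denotes the value at time $k$. The action of agent $i$ is $x_i^k:=\x_{i,i}^k$, and its estimate of the joint action is $\x_i^k:=\col((\x_{i,j}^k)_{j\in\mc I})$.

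\begin{algorithm}[t]
\caption{NE seeking on arbitrary networks}\label{alg:1}
\textbf{Initialization:} each agent $i$ sets $c_{i,i}=0$ and $\x_{i,i}=\x_{i,i}^-=z_i^0$. For $j\ne i$, it sets $c_{i,j}=-1$, with $\x_{i,j},\x_{i,j}^-$ arbitrary.

\textbf{From time $k$ to time $k+1$,} each agent $i$ performs:

\emph{Relay:} receive the time-$k$ records of the in-neighbors in $\mc G_k$. For each $j\ne i$, among the stored and received records about $j$, keep one with the largest counter.

\emph{Local update:} while $c_{i,j}\ge c_{i,i}$ for all $j\neq i$,
\begin{enumerate}
\item for all $j\in\mc I$, let $y_j=\x_{i,j}$ if $c_{i,j}=c_{i,i}$, and $y_j=\x_{i,j}^-$ otherwise;
\item let $g=G_i(y)$; if $c_{i,i}=0$, set $g_i\leftarrow g$;
\item set $\x_{i,i}^-\leftarrow y_i$ and $\x_{i,i}\leftarrow\proj_{\Omega_i}\big((y_i-\alpha g-\alpha\rho^2(g-g_i))/(1+\alpha\mu)\big)$;
\item set $g_i\leftarrow g$ and $c_{i,i}\leftarrow c_{i,i}+1$.
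\end{enumerate}
\end{algorithm}

The next lemma follows the analysis in \cite{MT,KLL}, with parameters tuned so that $\rho^2\le q$ for every $\kappa$. Its proof, and those of the theorems, are in the Appendix.

\begin{lemma}\label{lem:central}
The iterates in \eqref{eq:central} satisfy $\|z^t-x^*\|\le\sqrt2\,\rho^t\|z^0-x^*\|$ for all $t\in\N$.
\end{lemma}

\begin{theorem}\label{th:upper}
For every sequence of directed graphs, every $z^0\in\Omega$ and every $k\in\N$, the actions generated by Algorithm~\ref{alg:1} satisfy
\[
\|x^k-x^*\|\le2\rho^{\,r_k}\|z^0-x^*\|,\qquad\text{where }\ \rho^{\,r_k}\le q^{\,r_k/2}\le e^{-r_k/(2\kappa)} .
\]
If $r_k\ge1$, then also $\|\x_i^k-x^*\|\le\sqrt6\,\rho^{\,r_k-1}\|z^0-x^*\|$ for all $i\in\mc I$. Each agent evaluates at most two partial gradients per step.
\end{theorem}

\begin{remark}
The step size depends only on $\mu$ and $\ell_0$. By Lemma~\ref{lem:rounds}, relative accuracy $\varepsilon$ is reached within $D\lceil2\kappa\ln(2/\varepsilon)\rceil$ steps on a fixed undirected graph. On the jointly connected digraphs of Lemma~\ref{lem:rounds}(ii), the case raised in \cite{BG}, it is reached within $(N-1)B\lceil2\kappa\ln(2/\varepsilon)\rceil$ steps. Convergence itself needs no bound on the length of the windows.
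\end{remark}

\begin{remark}
The complexity in \cite[Cor.~1]{TN1} is of order $N^2\gamma^2\ln(1/\varepsilon)$, where $\gamma$ is a condition number built from the Lipschitz constants of the individual partial gradients. One can take $\kappa\le\sqrt N\gamma$, so in those terms $\kappa D\le N^{3/2}\gamma$. That work needs strong monotonicity only with respect to $x^*$. Our proof likewise uses only \eqref{eq:rsm} and the $L$-Lipschitz continuity of $G$. Thus the bound $2\rho^{r_k}$ persists in that setting if $L$ is replaced by $\ell_0+\mu$ in the definitions of $\rho$ and $\alpha$, and $\ln(1/\rho)$ remains of order $1/\kappa$.
\end{remark}

\subsection{Technical discussion}
A sharper analysis of \cite[Alg.~1]{BG} could not give a complexity linear in $\kappa$. Take two agents, all weights equal to $1/2$, $\Omega=\R^2$ and $F(x)=\col(\mu x_1+Lx_2,\ \mu x_2-Lx_1)$. With step size $a$, the average of the estimates evolves as $\bar x\mapsto\bar x-\frac a2F(\bar x)$. At every step its norm is multiplied by $(1-a\mu+a^2\ell_0^2/4)^{1/2}\ge(1-\kappa^{-2})^{1/2}$.

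Extrapolation removes this obstruction under full information. In consensus-based methods, however, the agents evaluate their gradients at different points, and the resulting mapping need not be monotone. Algorithm~\ref{alg:1} makes each agent wait until it can use the same point as the others. The next section shows that this waiting costs at most a factor of two.

The price is a message of $2n$ real numbers and $N$ counters, instead of $n$ real numbers. Moreover, we do not claim the one-step contraction, or the robustness to communication noise, established in \cite{BG}.

\section{A lower bound for every network}\label{sec:lower}
We compare Algorithm~\ref{alg:1} with all methods that access the costs through partial gradients.

\begin{definition}\label{def:alg}
In a \emph{first-order algorithm with budget $K$}, at each time $h\in\N$, each agent $i$ does the following. It receives the messages sent to it over $\mc G_{h-1}$, if $h\ge1$. It then evaluates $\nabla_{x_i}J_i$ at up to $K$ points, chosen one after another. Finally, it selects an action $x_i^h$ and messages of arbitrary size. Each choice is a measurable function of the agent's past observations and of a random seed shared by all agents. These functions may depend on $\mu$, $\ell_0$, $\Omega$, $z^0$ and the entire sequence of graphs.
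\end{definition}

\begin{theorem}\label{th:lower}
Fix any sequence of directed graphs, $\ell_0>\mu>0$, $k,K\in\N$ and $\delta\in(0,1)$. There are dimensions $n_1,\dots,n_N$ such that, with $\Omega=\R^n$ and $z^0=0$, the following holds. For every first-order algorithm with budget $K$, there is a quadratic game satisfying Standing Assumptions~\ref{sa:1}--\ref{sa:2}, with $x^*\ne z^0$, for which
\[
\E\|x^k-x^*\|^2\ge(1-\delta)\,q^{2(r_k+1)}\|z^0-x^*\|^2 .
\]
\end{theorem}

Hence, on each network, the best dimension-free guarantee on the relative root-mean-square error at time $k$ lies between
\[
q^{\,r_k+1}\qquad\text{and}\qquad 2q^{\,r_k/2}.
\]
In particular, it tends to zero if and only if the connectivity condition in Lemma~\ref{lem:rounds}(iii) holds.

\begin{remark}
The dimension must grow with $K$. With $n+1$ evaluations, an agent can identify an affine partial gradient and then transmit it in full.
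\end{remark}

\begin{remark}\label{rem:skew}
The games in the proof are unconstrained, and $G$ is affine with a skew-symmetric linear part. On this class the rate $q$ is exact. Indeed, the relay in Algorithm~\ref{alg:1} can equally run the classical two-step iteration $z^{t+1}=q^2z^{t-1}-\frac{2q}{L}G(z^t)$ (see \cite{Azizian} for such methods in games), whose fixed point is $x^*$. For an eigenvalue $\mathrm i\omega$ of the linear part, $|\omega|\le L$, the characteristic roots are $q\big(-\mathrm i\omega/L\pm\sqrt{1-\omega^2/L^2}\big)$, and both have modulus $q$.
\end{remark}

\section{Doubly stochastic networks}\label{sec:ds}
We now specialize to the networks of \cite[Th.~1]{BG}, without requiring self-loops.

\begin{assumption}\label{as:ds}
There are $\bar\sigma\in(0,1)$ and nonnegative matrices $W_k=[w_{i,j}^k]$ such that $W_k\one=W_k^\top\one=\one$ and $\sigma_{N-1}(W_k)\le\bar\sigma$ for all $k\in\N$. For $i\ne j$, $w_{i,j}^k>0$ if and only if $(i,j)\in\mc E_k$.
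\end{assumption}

Define the integer $T=T(N,\bar\sigma)$ by
\begin{equation}\label{eq:T}
s_0:=1,\qquad s_{t+1}:=\left\lceil\frac{Ns_t}{s_t+\bar\sigma^2(N-s_t)}\right\rceil,\qquad T:=\min\{t\mid s_t=N\}.
\end{equation}
The sequence $(s_t)$ increases strictly until it reaches $N$, and is then constant.

If $T$ is known, the counters can be dropped. In Algorithm~\ref{alg:2}, the only communication is one weighted average per step, of a vector in $\R^{n+N}$. Dividing by an averaged weight is the device of ratio consensus \cite{KDG}. Here each block has a single source, so the quotient is exact.

\begin{algorithm}[t]
\caption{NE seeking by weighted averaging}\label{alg:2}
\textbf{For $t=0,1,\dots$,} each agent $i$ performs:

\emph{Reset:} at time $tT$, set $(\y_{i,i},\omega_{i,i})=(z_i^t,1)$, and $(\y_{i,j},\omega_{i,j})=(0,0)\in\R^{n_j}\times\R$ for $j\ne i$.

\emph{Averaging:} for $k=tT,\dots,(t+1)T-1$, set $(\y_{i,j},\omega_{i,j})\leftarrow\sum_{l\in\mc I}w_{i,l}^k(\y_{l,j},\omega_{l,j})$ for all $j\in\mc I$.

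\emph{Local update:} recover $z_j^t=\y_{i,j}/\omega_{i,j}$ for all $j\in\mc I$, and compute $z_i^{t+1}$ from \eqref{eq:central}.

The action at time $k$ is $x_i^k=z_i^{\lfloor k/T\rfloor}$.
\end{algorithm}

\begin{theorem}\label{th:ds}
Let $N\ge2$ and $\bar\sigma\in(0,1)$.
\begin{itemize}
\item[(i)] Under Assumption~\ref{as:ds}, $r_k\ge\lfloor k/T\rfloor$, Algorithm~\ref{alg:2} is well defined, and Algorithms~\ref{alg:1} and~\ref{alg:2} both satisfy
\[
\|x^k-x^*\|\le2\rho^{\lfloor k/T\rfloor}\|z^0-x^*\|\qquad\text{for all }k\in\N .
\]
\item[(ii)] There is a periodic sequence of strongly connected graphs with self-loops that satisfies Assumption~\ref{as:ds} and has $r_k=\lfloor k/T\rfloor$ for all $k\in\N$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:T}
Let $\beta:=\bar\sigma^{-2}$ and $\Lambda:=\ln(1+N(\beta-1))/\ln\beta$. Then
\[
T\le\min\Big\{N-1,\ 1+\frac{\ln N}{\ln(1/\bar\sigma)}\Big\}\qquad\text{and}\qquad \frac\Lambda2\le T\le7\Lambda .
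\]
\end{lemma}

\begin{proof}
Let $u_t:=(N-s_t)/s_t$. By \eqref{eq:T}, $u_{t+1}\le u_t/\beta$, and $s_t+1\le s_{t+1}\le\beta s_t+1$ for $t<T$. Thus $T\le N-1$ and $1/N\le u_{T-1}\le\beta^{-(T-1)}N$, which proves the first claim. Moreover, $N=s_T\le(\beta^{T+1}-1)/(\beta-1)$, so $\Lambda\le T+1\le2T$.

For the last bound, let $h:=\min\{N,\lceil1/(\beta-1)\rceil\}$ and $p:=\lceil2\ln(N/h)/\ln\beta\rceil$. Since $s_{h-1}\ge h$, we have $u_{h-1+p}\le\beta^{-p}N/h\le h/N$. Hence $N-s_{h-1+p}\le h$, and $T\le2h-1+p$. From $N/h\le1+N(\beta-1)$ we get $p\le2\Lambda+1$. From $\ln\beta\le\beta-1$ and $\ln(1+y)\ge\min\{1,y\}\ln2$ for $y\geq0$, we get $\Lambda\ge\min\{N,1/(\beta-1)\}\ln2\ge(h-1)\ln2$. As $\Lambda\ge1$, it follows that $T\le2+(2+2/\ln2)\Lambda\le7\Lambda$.
\end{proof}

\begin{corollary}\label{cor}
For $\varepsilon\in(0,1)$, let $k^\star$ be the least time at which some first-order algorithm, with a budget independent of the dimensions, guarantees $\E\|x^k-x^*\|^2\le\varepsilon^2\|z^0-x^*\|^2$ for all games and networks satisfying Standing Assumptions~\ref{sa:1}--\ref{sa:2} and Assumption~\ref{as:ds}. Then
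\[
T\Big((\kappa-1)\ln\frac1\varepsilon-1\Big)\ \le\ k^\star\ \le\ T\Big\lceil2\kappa\ln\frac2\varepsilon\Big\rceil .
\]
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{th:ds}(i) and \eqref{eq:rhoq}. Theorem~\ref{th:lower}, applied to the network of Theorem~\ref{th:ds}(ii) with $\delta\to0$, gives $q^{\lfloor k^\star/T\rfloor+1}\le\varepsilon$. By \eqref{eq:rhoq}, this implies the lower bound.
\end{proof}

\begin{remark}\label{rem:compare}
For a step size $a$, the contraction factor of the squared error in \cite[Th.~1]{BG} is the largest eigenvalue of a symmetric matrix whose first diagonal entry is $1-(2a\mu-a^2\ell_0^2)/N\ge1-1/(N\kappa^2)$. The decay exponent that it certifies for the error is therefore at most $1/(2(N-1)\kappa^2)$ per step. Ours is at least $1/(2\kappa T)$. The gain is at least $\kappa(N-1)/T\ge\kappa$ for all parameter values, and at least of order $\kappa N/\ln N$ for fixed $\bar\sigma$.
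\end{remark}

\section{Numerical example: evaluating the bounds}
Let $N=100$, $\bar\sigma^2=1/2$, $\kappa=10$ and $\varepsilon=10^{-6}$. The sequence in \eqref{eq:T} is
\[
1,\ 2,\ 4,\ 8,\ 15,\ 27,\ 43,\ 61,\ 76,\ 87,\ 94,\ 97,\ 99,\ 100,
\]
so $T=13$. Both of our algorithms reach the target within $3783$ steps, and by Corollary~\ref{cor} no first-order algorithm can guarantee it within $1600$ steps. By Remark~\ref{rem:compare}, the bound in \cite[Th.~1]{BG} needs more than $2.7\cdot10^5$ steps to certify the same reduction, whatever the step size. These figures compare worst-case guarantees and are not simulation results.

\section{Conclusion}
On any time-varying directed network, the optimal error for strongly monotone games is governed by the number of rounds $r_k$. A fixed-step method that knows nothing about the graphs attains the optimal exponent within a factor of two. We have not removed this factor, except for the games in Remark~\ref{rem:skew}, and the exact constant for general games remains open. It is also open whether the same rate can be attained when the messages are corrupted by noise.

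\section*{Appendix}
\setcounter{subsection}{0}

\subsection{Proof of Lemma~\ref{lem:central}}
For $x,y\in\Omega$, expanding the square and using Standing Assumption~\ref{sa:2} gives
\[
\|G(x)-G(y)\|^2\le(\ell_0^2-2\mu^2+\mu^2)\|x-y\|^2=L^2\|x-y\|^2 .
\]
Let $e_t:=z^t-x^*$, $d_t:=z^t-z^{t-1}$ and $\Delta_t:=G(z^t)-G(z^{t-1})$. By the choice of $\alpha$ and $\rho$,
\begin{equation}\label{eq:par}
1+2\alpha\mu=\rho^{-2},\qquad 2\alpha\|\Delta_t\|\le\rho^{-1}\|d_t\| .
\end{equation}
Note that $\mu z^{t+1}+G(z^t)=F(z^{t+1})-\Delta_{t+1}$. The variational characterization of the projection in \eqref{eq:central}, tested at $x^*$, thus reads
\[
\big(d_{t+1}+\alpha F(z^{t+1})-\alpha\Delta_{t+1}+\alpha\rho^2\Delta_t\big)^\top e_{t+1}\le0 .
\]
Multiply by $2$, and use \eqref{eq:rsm}, $e_{t+1}=e_t+d_{t+1}$ and $2d_{t+1}^\top e_{t+1}=\|e_{t+1}\|^2-\|e_t\|^2+\|d_{t+1}\|^2$. We obtain
\[
\rho^{-2}\|e_{t+1}\|^2-2\alpha\Delta_{t+1}^\top e_{t+1}+\|d_{t+1}\|^2\le\|e_t\|^2-2\alpha\rho^2\Delta_t^\top e_t-2\alpha\rho^2\Delta_t^\top d_{t+1}.
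\]
By \eqref{eq:par}, the last term is at most $\rho\|d_t\|\|d_{t+1}\|\le\frac{\rho^2}2\|d_t\|^2+\frac12\|d_{t+1}\|^2$. Hence
\[
V_t:=\rho^{-2}\|e_t\|^2-2\alpha\Delta_t^\top e_t+\tfrac12\|d_t\|^2
\]
satisfies $V_{t+1}\le\rho^2V_t$. Again by \eqref{eq:par}, $2\alpha\Delta_t^\top e_t\le\frac12\|d_t\|^2+\frac12\rho^{-2}\|e_t\|^2$, so $V_t\ge\frac12\rho^{-2}\|e_t\|^2$. Since $V_0=\rho^{-2}\|e_0\|^2$, the claim follows. \qed

\subsection{Proof of Theorem~\ref{th:upper}}
\emph{Step 1: the agents compute the iterates \eqref{eq:central}.} We show by induction on $k$ that, for all $i,j\in\mc I$:
\begin{itemize}
\item[(a)] $c_{i,j}^k\le c_{j,j}^k$;
\item[(b)] $c_{i,i}^k=1+\min_{l\ne i}c_{i,l}^k$;
\item[(c)] every record about $j$ with counter $c\ge0$ equals $(c,z_j^c,z_j^{c-1})$, and $g_i=G_i(z^{c_{i,i}-1})$ if $c_{i,i}\ge1$.
\end{itemize}
These properties hold at time $0$. If they hold at time $k$, then for $j\ne i$,
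\begin{equation}\label{eq:close}
c_{j,j}^k\le1+c_{j,i}^k\le1+c_{i,i}^k .
\end{equation}
After the relay, therefore, $c_{i,j}\le c_{j,j}^k\le c_{i,i}^k+1$. In a pass of the loop with $c_{i,i}=t\geq c_{i,i}^k$, all the counters $c_{i,j}$ thus lie in $\{t,t+1\}$. So $y=z^t$, the pass computes $z_i^{t+1}$, and (c) is preserved. The same bound shows that there are at most two passes. Counters never decrease, which gives (a). It also gives $c_{i,i}\le1+\min_{l\ne i}c_{i,l}$ before the loop. The loop stops exactly when equality holds, which gives (b).

\emph{Step 2: progress.} By the relay rule and (a), the counter about $j$ does not decrease along a communication path. That is,
\begin{equation}\label{eq:prop}
(j,h)\reach(i,k)\quad\Longrightarrow\quad c_{i,j}^k\ge c_{j,j}^h .
\end{equation}
We claim that, for all $i$ and $k$, if every itinerary with $t$ hops that ends at $i$ is completed by time $k$, then $c_{i,i}^k\ge t$. This is clear for $t=0$. Let $t\ge1$, suppose that the claim holds for $t-1$, and fix $j\ne i$. Every itinerary $(a_0,\dots,a_t)$ with $a_{t-1}=j$ and $a_t=i$ is completed by time $k$, with times that satisfy $(j,k_{t-1})\reach(i,k)$. Let $h$ be the largest time with $(j,h)\reach(i,k)$. Then $k_{t-1}\le h$, so every itinerary with $t-1$ hops that ends at $j$ is completed by time $h$. By induction and \eqref{eq:prop}, $c_{i,j}^k\ge c_{j,j}^h\ge t-1$. As $j\neq i$ was arbitrary, (b) proves the claim.

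\emph{Step 3: error bounds.} By Step 2, $t:=\min_ic_{i,i}^k\ge r_k$. By \eqref{eq:close}, each block of $x^k$ is the corresponding block of $z^t$ or of $z^{t+1}$. Lemma~\ref{lem:central} yields
\[
\|x^k-x^*\|^2\le\|z^t-x^*\|^2+\|z^{t+1}-x^*\|^2\le4\rho^{2r_k}\|z^0-x^*\|^2 .
\]
By (a), (b) and \eqref{eq:close}, all counters lie in $\{t-1,t,t+1\}$. If $r_k\ge1$, the same argument with three iterates bounds $\|\x_i^k-x^*\|$. The bounds on $\rho^{r_k}$ follow from \eqref{eq:rhoq}. \qed

\subsection{Proof of Theorem~\ref{th:lower}}
We use a tridiagonal chain, as in \cite{ZHZ}, whose links are split among distant agents, as in \cite{Scaman,KGRG}. Here the chain follows a slowest itinerary of the given network. Its links are independent random rotations, so that the problem resembles pointer chasing \cite{NW}.

We first record a standard property of such rotations. Let $Q_0,\dots,Q_{M-1}$ be independent, uniformly (Haar) distributed orthogonal $m\times m$ matrices. An observer requests \emph{forward} products $Q_tu$ and \emph{backward} products $Q_t^\top w$. Each request is determined by its \emph{history}, which consists of the earlier answers and of random variables independent of the matrices. Let $U_t$ be the span of the arguments of the forward products and of the results of the backward products with $Q_t$. The history determines $Q_t$ on $U_t$.

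\begin{lemma}\label{lem:haar}
Given the history, the matrices $Q_t$ are independent, and the restriction of $Q_t$ to $U_t^\perp$ is a uniformly distributed isometry onto $(Q_tU_t)^\perp$.
\end{lemma}

\begin{proof}
We use induction on the number of products. Given the history, the next request is fixed and its answer depends on one matrix only, so independence is preserved. For a forward product $Q_tu$, let $U':=U_t+\operatorname{span}(u)$. If $O$ is orthogonal and fixes $U'$ pointwise, the map $Q_t\mapsto Q_tO$ preserves both the conditional law and the answer. The law conditioned also on the answer is therefore invariant under these maps. They act transitively on the orthogonal matrices with a prescribed restriction to $U'$, so this law is uniform. A backward product is a forward product with $Q_t^\top$, and the statement is symmetric under transposition.
\end{proof}

\emph{Step 1: the game.} Let $R:=r_k+1$. Some itinerary $(a_0,\dots,a_R)$ is not completed by time $k$. It remains so if we delete a consecutive repetition or append an agent. We may thus assume $a_{t+1}\ne a_t$ for all $t$. Extend it, with the same property, to $(a_0,\dots,a_M)$, where $M\ge R$ is chosen below.

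The joint action consists of layers $y_0,\dots,y_M\in\R^m$, and layer $y_t$ belongs to agent $a_t$. An agent with no layer has a scalar action and the cost $\frac\mu2x_i^2$. Let $v_0$ be uniform on the unit sphere of $\R^m$ and independent of the matrices $Q_t$. Set
\[
v_{t+1}:=Q_tv_t,\qquad \gamma_t:=q^t+(-1)^{M-t}q^{2M+2-t}.
\]
Let $b_0:=(\mu\gamma_0+\frac L2\gamma_1)v_0$ and $b_t:=0$ for $t\ge1$. Omitting the terms in $y_{-1}$ and $y_{M+1}$, define
\[
J_i(x):=\sum_{t:\,a_t=i}\Big(\frac\mu2\|y_t\|^2+\frac L2\,y_t^\top\big(Q_t^\top y_{t+1}-Q_{t-1}y_{t-1}\big)-b_t^\top y_t\Big).
\]
Adjacent layers have different owners. Hence $J_i$ is strongly convex in $x_i$, and layer $t$ of $F(x)$ is
\begin{equation}\label{eq:layer}
\mu y_t+\tfrac L2\big(Q_t^\top y_{t+1}-Q_{t-1}y_{t-1}\big)-b_t .
\end{equation}
The linear part of $F$ is $\mu I+S$, with $S$ skew-symmetric and $\|S\|\le L$. Since $\|(\mu I+S)x\|^2=\mu^2\|x\|^2+\|Sx\|^2$, Standing Assumption~\ref{sa:2} holds.

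We have $\gamma_{M+1}=0$, and $q^{-1}-q=2\mu/L$ gives $\mu\gamma_t+\frac L2(\gamma_{t+1}-\gamma_{t-1})=0$. By \eqref{eq:layer}, the NE has layers $y_t^*=\gamma_tv_t$, so $\|x^*\|^2=\sum_{t=0}^M\gamma_t^2>0$ is not random. Since $\sum_{t=0}^M(\gamma_t-q^t)^2\to0$ as $M\to\infty$, we can fix $M$ such that
\begin{equation}\label{eq:tail}
\sum_{t=R}^M\gamma_t^2\ge\Big(1-\frac\delta2\Big)q^{2R}\|x^*\|^2 .
\end{equation}
By adding unused evaluations, we may assume that each agent makes exactly $K$ of them at each time. There are then $\bar K:=NK(k+1)$ evaluations up to time $k$. Fix $m>\bar K$ so large that $\eta:=\bar K/(m-\bar K)\le\delta/(4R)$.

\emph{Step 2: reordering the computation.} Let $k_0:=0$, and let $k_{t+1}$ be the least time with $(a_t,k_t)\reach(a_{t+1},k_{t+1})$, or $\infty$ if there is none. Since the itinerary is not completed, $k_t>k$ for $t\ge R$.

For $h\le k$, call the computation of agent $i$ at time $h$ the \emph{event} $(i,h)$. Its \emph{level} is the largest $t$ with $(a_t,k_t)\reach(i,h)$, or $-1$ if there is none. Levels lie in $\{-1,\dots,R-1\}$ and do not decrease along $\reach$. If we execute the events in order of level, and in order of time within a level, every event comes after those on which it depends. The results are therefore unchanged. We call the execution of the events of level $t$ \emph{phase $t$}. The key property is that
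\begin{equation}\label{eq:silent}
\text{agent $a_{t+1}$ has no event in phase $t$,}\qquad t=-1,\dots,R-1 .
\end{equation}
For $t=-1$, this holds because $(a_0,0)\reach(a_0,h)$. For $t\ge0$, if $(a_t,k_t)\reach(a_{t+1},h)$, then $h\ge k_{t+1}$, so the level of $(a_{t+1},h)$ is at least $t+1$.

Let an observer who knows the seed execute the phases, evaluating \eqref{eq:layer} by requesting products. At the start of phase $0$ it is given $v_0$. At the start of phase $t\ge1$ it learns $v_t$ through one extra product $Q_{t-1}v_{t-1}$. Only the gradient of $a_0$ involves $v_0$, and only the gradient of $a_{t+1}$ involves a forward product with $Q_t$. By \eqref{eq:silent}, phase $-1$ is independent of $v_0$, and phase $t\geq0$ contains no forward product with $Q_t$. Each evaluation uses at most one product with each matrix, so $\dim U_t\le\bar K$ until the end of phase $t$.

\emph{Step 3: each phase uncovers only one layer.} For $0\le t\le R-1$, let $\theta_t:=\E\|\proj_{U_t}(v_t)\|^2$, with $U_t$ taken at the end of phase $t$. Let $\theta_{-1}:=0$.

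Fix $0\le t\le R$ and condition on the history at the end of phase $t-1$. Write $v_t=p_t+\xi_t$, where $p_0:=0$ and $p_t:=Q_{t-1}\proj_{U_{t-1}}(v_{t-1})$ for $t\ge1$. The vector $p_t$ is determined by the history, and its unconditional mean square norm is $\theta_{t-1}$. By Lemma~\ref{lem:haar}, or by the independence of $v_0$ if $t=0$, the vector $\xi_t$ is uniform on a centered sphere of radius at most $1$ in a subspace of dimension at least $m-\bar K$. It therefore has zero mean and covariance at most $I/(m-\bar K)$. For $t\le R-1$, with $U_t$ taken at the end of phase $t-1$, it follows that
\[
\E\|\proj_{U_t}(v_t)\|^2\le\theta_{t-1}+\eta .
\]

During phase $t$, the vector $v_t$ belongs to the history, and $U_t$ grows only through backward products. By Lemma~\ref{lem:haar}, each of them either leaves $U_t$ unchanged, or adds a direction that is conditionally uniform on the unit sphere of $U_t^\perp$. It thus increases $\|\proj_{U_t}(v_t)\|^2$ by at most $1/(m-\bar K)$ in expectation. There are at most $\bar K$ such products, so $\theta_t\le\theta_{t-1}+2\eta$. We conclude that $\theta_{R-1}\le2R\eta\le\delta/2$.

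\emph{Step 4: the error.} Let $\mc H$ be the history at the end of phase $R-1$. It determines $x^k$, and $\E[v_R\mid\mc H]=p_R$. Given $\mc H$, the vector $v_R=Q_{R-1}v_{R-1}$ is independent of $Q_R,\dots,Q_{M-1}$. For $t\ge R$, therefore,
\[
\|\E[v_t\mid\mc H]\|=\|\E[Q_{t-1}\cdots Q_R\mid\mc H]\,p_R\|\le\|p_R\| .
\]
The mean square error of an $\mc H$-measurable estimate of $y_t^*=\gamma_tv_t$ is at least the expected conditional variance of $y_t^*$, hence at least $\gamma_t^2(1-\E\|p_R\|^2)$. Summing over $t\ge R$ and using \eqref{eq:tail},
\[
\E\|x^k-x^*\|^2\ge(1-\theta_{R-1})\sum_{t=R}^M\gamma_t^2\ge(1-\delta)\,q^{2R}\|x^*\|^2 .
\]
The expectation is over the seed and the game, and the right-hand side is constant. Hence the inequality holds for at least one realization of $(v_0,Q_0,\dots,Q_{M-1})$. \qed

\subsection{Proof of Theorem~\ref{th:ds}}
(i) We use the expansion argument of Tanner \cite{Tanner}. Let $y\in\R^N$ be nonnegative, with support $S$ of size $s\ge1$. The support of $W_ky$ equals that of $W_k\one_S$; let $s'$ be its size. Splitting $\one_S$ along $\one$ and its orthogonal complement gives
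\[
\|W_k\one_S\|^2\le\frac{s^2}N+\bar\sigma^2\,\frac{s(N-s)}N .
\]
By the Cauchy--Schwarz inequality, $s^2=(\one^\top W_k\one_S)^2\le s'\|W_k\one_S\|^2$. Hence
\begin{equation}\label{eq:expand}
s'\ge\frac{Ns}{s+\bar\sigma^2(N-s)} .
\end{equation}
The right-hand side increases with $s$. By induction, each column of $W_{h+t-1}\cdots W_h$ has at least $s_t$ positive entries. Thus $\Phi_h:=W_{h+T-1}\cdots W_h$ is entrywise positive for every $h$. This implies $(j,h)\reach(i,h+T)$ for all $i,j$. By \eqref{eq:period}, $r_k\ge\lfloor k/T\rfloor$, and Theorem~\ref{th:upper} gives the bound for Algorithm~\ref{alg:1}.

In Algorithm~\ref{alg:2}, the averaging ends with $\omega_{i,j}=[\Phi_{tT}]_{i,j}>0$ and $\y_{i,j}=[\Phi_{tT}]_{i,j}z_j^t$. The quotient is exactly $z_j^t$, and Lemma~\ref{lem:central} applies.

(ii) For $1\le s<s'\le N$, define $W^{s,s'}\in\R^{N\times N}$ by
\[
[W^{s,s'}]_{i,j}:=\begin{cases}
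1/s' & i\le s',\ j\le s,\\
(s'-s)/(s'(N-s)) & i\le s',\ j>s,\\
0 & i>s',\ j\le s,\\
1/(N-s) & i>s',\ j>s .
\end{cases}
\]
Its rows and columns sum to $1$, and its diagonal is positive. Row $s+1$ and column $s+1$ are positive, so its graph is strongly connected. Its rank is at most $2$ and its largest singular value is $1$. Therefore
\[
\sigma_{N-1}(W^{s,s'})^2=\sum_{i,j}[W^{s,s'}]_{i,j}^2-1=\frac s{s'}+\frac{(s'-s)^2}{s'(N-s)}+\frac{N-s'}{N-s}-1=\frac{s(N-s')}{s'(N-s)} .
\]
This is at most $\bar\sigma^2$ precisely when \eqref{eq:expand} holds.

For $0\le t<T$, let $W_t:=W^{s_t,s_{t+1}}$, and let $W_{T+t}$ be $W_t$ with the agents relabeled by $i\mapsto N+1-i$. Extend the sequence with period $2T$. Then Assumption~\ref{as:ds} holds. Because of the zero blocks, data held by agent $1$ at an even multiple of $T$ are confined to $\{1,\dots,s_t\}$ after $t\le T$ steps. They cannot reach agent $N$ before the next multiple of $T$, and neither can data that leave later. The same holds from agent $N$ to agent $1$ at the odd multiples of $T$. By induction, the itinerary $(1,N,1,N,\dots)$ with $r$ hops is not completed before time $rT$. Hence $r_k\le\lfloor k/T\rfloor$, and (i) gives equality. \qed

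\end{document}
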